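\documentclass[11pt]{amsart}
\usepackage{float}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\w}[1]{\mbox{\texttt{#1}}}
\newcommand{\m}{{-}}

\begin{document}

\title{On the Dirac series of $E_{7(-25)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the FPP bound of Davis and Mason-Brown, and deduce without a computer that an FS-scattered representation of $E_{7(-25)}$ is determined by its KGB element, has one of thirteen infinitesimal characters, and has only u-small spin lowest $K$-types. Combined with the known classification for $E_{6(-14)}$, the method shows that there are at most $876$ strings. Hence the number $878$ in the classification theorem of Ding and Dong is incorrect. Their count of $74$ FS-scattered representations and their multiplicity one statement are not reproved here.
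\end{abstract}

\subjclass[2010]{Primary 22E46}
\keywords{Dirac cohomology, Hodge filtration, number of strings}

\maketitle

\section{Introduction}

This article revisits the classification, due to Ding and Dong \cite{DD}, of the irreducible unitary representations of $E_{7(-25)}$ with non-zero Dirac cohomology.

Let $G_{\bbC}$ be a simply connected, simply laced, simple complex group, and let $G$ be a Hermitian real form of real rank at most three. This covers $E_{7(-25)}$ and the non-compact simple factors of its $\theta$-stable Levi subgroups. Let $K$ be a maximal compact subgroup and write $\frg=\frk\oplus\frp^+\oplus\frp^-$. We number the simple roots $\alpha_i$ and the fundamental weights $\zeta_i$ as in Bourbaki, with $\|\alpha_i\|^2=2$. The Weyl group, the weight lattice and the root lattice are $W$, $P$ and $Q$. The half sums of the positive roots and of the compact positive roots are $\rho$ and $\rho_c$. The center of $\frk$ is spanned by a minuscule fundamental weight $\zeta$, and the Cartan involution $\theta$ is conjugation by $z=\exp(\pi\sqrt{-1}\,\zeta)\in K$.

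Let $\pi$ be an irreducible unitary $(\frg,K)$-module with dominant infinitesimal character $\Lambda$, and let $S_G$ be the spin module for $\frp$. Parthasarathy's Dirac inequality reads
\begin{equation}\label{eq-Dirac}
\|\gamma+\rho_c\|\geq\|\Lambda\|
\end{equation}
for every $\frk$-highest weight $\gamma$ of $\pi\otimes S_G$. The \emph{Dirac cohomology} $H_D(\pi)$ is the kernel of the Dirac operator on $\pi\otimes S_G$, and it consists of the components attaining equality. For these, Huang and Pand\v zi\'c \cite{HP} proved that
\begin{equation}\label{eq-HP}
\gamma+\rho_c\in W\Lambda.
\end{equation}
If $H_D(\pi)\neq0$, then $\pi$ belongs to the \emph{Dirac series}, and its \emph{spin lowest $K$-types} are the $K$-types contributing to $H_D(\pi)$. Such a $\pi$ is \emph{FS-scattered} if its KGB element has full support.

The other members of the Dirac series are arranged in strings. For a proper set $S$ of simple roots, let $N(S)$ count the Dirac series representations with support $S$ whose infinitesimal character has coordinates $0$ or $1$ on $S$, and $1$ off $S$. The \emph{number of strings} is $\sum_S N(S)$; see \cite[Section 5]{D21} and \cite[Section 5.2]{DD}.

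Theorem 1.2 of \cite{DD} makes four assertions about $E_{7(-25)}$: there are $74$ FS-scattered representations; their spin lowest $K$-types are u-small; there are $878$ strings; and spin lowest $K$-types in the Dirac series have multiplicity one. Its proof is an \texttt{atlas} computation, which runs through $178192$ infinitesimal characters for the FS-scattered part alone. Here is our main result.

\begin{thm}\label{thm-main}
Let $G=E_{7(-25)}$.
\begin{itemize}
\item[(a)] An FS-scattered representation is determined by its KGB element $x$. Its infinitesimal character is $\rho-\sum_{i\in A(x)}\zeta_i$, where $A(x)$ is the set of ascents of $x$, and $A(x)$ is one of
\begin{gather*}
\emptyset,\ \{3\},\ \{4\},\ \{5\},\ \{6\},\ \{1,4\},\ \{2,3\},\ \{2,5\},\\
\{3,5\},\ \{3,6\},\ \{4,6\},\ \{5,7\},\ \{2,5,7\}.
\end{gather*}
\item[(b)] The spin lowest $K$-types of an FS-scattered representation are u-small.
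\item[(c)] The number of strings is at most $876$.
\end{itemize}
\end{thm}

By (c), the theorem of \cite{DD} is false as stated, so it cannot be proved at full strength. The error lies in one summand: $N(\{1,2,3,4,6,7\})$ is $2$, while \cite{DD} reports $4$. Example \ref{exam-error} shows this in a few lines, and the rest of the proof of (c) shows that no other summand makes up the difference.

We also fall short of a full proof of the corrected theorem. We do \emph{not} prove the number $74$, the multiplicity one statement, or equality in (c). Part (b) is the second assertion of \cite{DD} in full. Part (a) removes the search over infinitesimal characters, since the thirteen that survive are exactly those found in \cite{DD}. No result of \cite{DD} is used. The only computer-assisted input, needed for (c) alone, is the theorem of Ding, Dong and He \cite{DDH} that $E_{6(-14)}$ has $31$ FS-scattered representations.

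The closest earlier work is the proof of the FPP conjecture by Davis and Mason-Brown \cite{DM}, which rests on the unitarity criterion of Davis and Vilonen \cite{DV}. It bounds the coordinates of $\Lambda$ by $1$ for a fully supported unitary representation. The idea of multiplying a section of the Hodge filtration by sections of a line bundle of both parities is theirs. We apply it also to non-dominant twists, and to the second step of the filtration.

Section \ref{sec-pre} recalls $K$-orbits and Hodge filtrations, and Section \ref{sec-structure} lists the Levi subgroups of $E_{7(-25)}$. The non-unitarity test is proved in Section \ref{sec-FPP}. Section \ref{sec-EVII} deduces Theorem \ref{thm-main}, using bounds for classical groups that are established in Section \ref{sec-classical}. Section \ref{sec-appendix} contains three tables of orbits.

\section{Preliminaries}\label{sec-pre}

\subsection{$K$-orbits on the flag variety}
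Let $X$ be the flag variety of $G_{\bbC}$, and let $p_i\colon X\to X_i$ be the $\bbP^1$-bundle attached to $\alpha_i$. A KGB element is a $K_{\bbC}$-orbit $x$ on $X$. Its closure is denoted by $Y_x$.

By Richardson and Springer \cite{RS} (see also \cite{GM}), the orbits correspond to pairs $(R,\eta)$. Here $R$ is a set of mutually orthogonal positive roots, and $\eta\in W\zeta$ is orthogonal to no member of $R$. We identify $(R,\eta)$ with $(R,s_\beta\eta)$ for $\beta\in R$. The involution of $x$ is $\theta_x=\prod_{\beta\in R}s_\beta$. The \emph{support} of $x$ is $\{i\mid\theta_x\zeta_i\neq\zeta_i\}$. Thus it consists of the simple roots that occur in members of $R$.

Call $i$ an \emph{ascent} of $x$, and write $i\in A(x)$, if $p_i^{-1}p_i(Y_x)\neq Y_x$. The left side is then the closure of an orbit $s_i*x$. There are two kinds of ascent.
\begin{itemize}
\item[$\bullet$] The root $\theta_x\alpha_i$ is positive and differs from $\alpha_i$. Then $s_i*x=(s_iR,s_i\eta)$.
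\item[$\bullet$] We have $\theta_x\alpha_i=\alpha_i$ and $(\eta,\alpha_i)\neq0$. Then $s_i*x=(R\cup\{\alpha_i\},\eta)$.
\end{itemize}
In the second case $(R,\eta)\neq(R,s_i\eta)$, so $\alpha_i$ is non-compact of type I. Hence $Y_x\to p_i(Y_x)$ is birational for every ascent. In other words, all orbit closures are multiplicity-free. By Brion \cite{Br}, \emph{they all have rational singularities}.

\subsection{Localization and the Hodge filtration}
Let $\caO(\lambda)$, $\lambda\in P$, be the line bundle on $X$ which is ample for regular dominant $\lambda$. Let $M_x$ be the intersection cohomology right $\mathcal D$-module of $Y_x$ with constant coefficients. We index its Hodge filtration so that it starts at $F_0$. Since $Y_x$ has rational singularities, $F_0M_x=\omega_{Y_x}$ by \cite{Sa91}. On the smooth locus of $Y_x$, each $F_kM_x/F_{k-1}M_x$ is a vector bundle. For dominant $\Lambda\in P$, put
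$$
\pi(x,\Lambda)=\Gamma(M_x\otimes\caO(\Lambda+\rho)),\qquad
F_k\pi(x,\Lambda)=\Gamma(F_kM_x\otimes\caO(\Lambda+\rho)).
$$
By Beilinson--Bernstein theory, $\pi(x,\Lambda)$ is zero or irreducible with infinitesimal character $\Lambda$ and KGB element $x$. Moreover,
\begin{equation}\label{eq-nonzero}
\pi(x,\Lambda)\neq0\iff\{i\mid(\Lambda,\alpha_i)=0\}\subseteq A(x).
\end{equation}

\begin{thm}\label{thm-DV}
{\rm (\cite[Theorems 1.6 and 1.8]{DV})} Suppose that $\pi=\pi(x,\Lambda)\neq0$. Then $F_0\pi\neq0$. If $\pi$ is unitary, then $z$ acts by a scalar on each $F_k\pi/F_{k-1}\pi$.
\end{thm}

\begin{lemma}\label{lemma-constant}
Every Dirac series representation is of the form $\pi(x,\Lambda)$. Its $K$-types have highest weights in $\Lambda+\rho+Q$.
\end{lemma}
\begin{proof}
The weights of $S_G$ lie in $\rho-\rho_c+Q$. So \eqref{eq-HP} gives the second claim and shows that $\Lambda\in P$. The representation therefore comes from an irreducible equivariant local system on an orbit $(R,\eta)$, twisted by $\caO(\Lambda+\rho)$, and the center of $G_{\bbC}$ acts trivially on this local system.

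Such local systems correspond to the elements of $(P\cap\bbQ R)/(1-\theta_x)P$ that are represented in $Q$. As $\#R\leq3$, the only roots in $\bbQ R$ are $\pm R$, so $R$ is conjugate to a set of simple roots. Thus $Q\cap\bbQ R=\bbZ R=(1-\theta_x)P$, and the local system is trivial.
\end{proof}

\section{The structure of $E_{7(-25)}$}\label{sec-structure}

For $E_{7(-25)}$ we have $\zeta=\zeta_7$. The Dynkin diagram is the chain $1,3,4,5,6,7$ with $2$ attached to $4$.

Let $S$ be a set of simple roots, with Weyl group $W_S$. The $K$-conjugacy classes of $\theta$-stable parabolic subalgebras of type $S$ correspond to the $W_S$-orbits on the $56$ weights $W\zeta$. For the orbit of $\eta$, a root of the Levi subgroup is compact if and only if it is orthogonal to $\eta$. Each $W_S$-orbit is a product over the components of $S$. For the seven maximal $S$, the sizes are given by the usual branching rules:
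\begin{align*}
E_6&:\ 1+27+27+1, & D_5A_1&:\ 2(1,2)+2(16,1)+(10,2),\\
D_6&:\ 12+32+12, & A_5A_1&:\ 2(6,1)+2(6,2)+(20,1),\\
A_6&:\ 7+21+21+7, & A_4A_2&:\ 2(1,3)+2(10,1)+2(5,3),
\end{align*}
$$
A_3A_2A_1:\ 2(4,1,1)+2(1,3,2)+2(4,3,1)+(6,1,2).
$$
The orbits for smaller $S$ follow by restriction. A factor of size $1$ gives a compact group. The weights of $\bigwedge^k\bbC^n$ give $SU(k,n-k)$. The vector and half-spin weights of $D_n$ give $Spin(2,2n-2)$ and $Spin^*(2n)$, and the $27$ weights of $E_6$ give $E_{6(-14)}$.

\begin{example}\label{exam-error}
Take $S=\{1,2,3,4,6,7\}$, of type $A_4A_2$. In the labelling of \texttt{atlas} this is $[0,1,2,3,5,6]$. If $(R,\eta)$ has support $S$, then both factors of the Levi subgroup are non-compact. So $\eta$ lies in one of the two orbits $(5,3)$, and the factors are $SU(1,4)$ and $SU(1,2)$. They have real rank one, so $R$ consists of their two highest roots. Hence exactly two KGB elements have support $S$, and neither has an ascent in $S$.

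By \eqref{eq-nonzero} and Lemma \ref{lemma-constant}, only the two modules $\pi(x,\rho)$ can be counted by $N(S)$. They are of the form $A_{\mathfrak q}(0)$, so they are in the Dirac series. Therefore $N(S)=2$. The value given in \cite[Section 5.2]{DD} is $4$. \hfill\qed
\end{example}

\section{Sharpening the FPP bound}\label{sec-FPP}

Throughout this section, $x$ is fully supported and $\pi=\pi(x,\Lambda)$ is non-zero and unitary. For $i\in A(x)$, let $A^i$ be the set obtained from $A(x)$ by replacing $i$ with all its neighbors in the Dynkin diagram.

\begin{prop}\label{prop-test}
In this setting,
\begin{itemize}
\item[(a)] $\Lambda=\rho-\sum_{i\in A(x)}\zeta_i$.
\end{itemize}
Suppose further that $i\in A(x)$ has no neighbor in $A(x)$, and that $y$ is an orbit with $i\notin A(y)$ and $A^i\subseteq A(y)$. Then
\begin{itemize}
\item[(b)] $y\neq s_i*x$;
\item[(c)] $x\neq s_j*y$ for all $j\in A(y)$.
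\end{itemize}
\end{prop}

All three items come from the next lemma. For $k=0$, its proof is the argument of \cite{DM}.

\begin{lemma}\label{lemma-parity}
For all $i$ and all $k\geq0$, every global section of $F_kM_x\otimes\caO(\Lambda-\zeta_i+\rho)$ lies in $F_{k-1}$ at the generic point of $Y_x$. In particular, there is no non-zero section for $k=0$.
\end{lemma}
\begin{proof}
Otherwise some eigenvector $m$ of $z$ violates the claim. Suppose that only one eigenspace of $z$ in $\Gamma(\caO(\zeta_i))$ is non-zero on $Y_x$. Then $z$ fixes pointwise the image of $Y_x$ in the partial flag variety embedded by $\caO(\zeta_i)$. This means that $\theta_x\zeta_i=\zeta_i$, contrary to full support.

So there are eigenvectors $u,u'\in\Gamma(\caO(\zeta_i))$ with distinct eigenvalues, both non-zero on $Y_x$. Then $mu$ and $mu'$ give non-zero elements of $F_k\pi/F_{k-1}\pi$ with distinct eigenvalues. This contradicts Theorem \ref{thm-DV}.
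\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-test}]
By \eqref{eq-nonzero}, $(\Lambda,\alpha_i)\geq1$ for $i\notin A(x)$. If (a) fails, then for some $i$ the weight $\Lambda-\zeta_i$ is dominant and still satisfies the condition in \eqref{eq-nonzero}. Theorem \ref{thm-DV} gives $F_0\pi(x,\Lambda-\zeta_i)\neq0$, contradicting Lemma \ref{lemma-parity}.

Now take $i$ and $y$ as stated. Put $p=p_i$ and $\Lambda'=\Lambda-\zeta_i+\alpha_i$. By (a), $\Lambda'$ is dominant and its coordinates vanish exactly on $A^i$. So $\pi(y,\Lambda')\neq0$. Since $\Lambda-\zeta_i+\rho$ is orthogonal to $\alpha_i$, we can write $\caO(\Lambda-\zeta_i+\rho)=p^*\caL$. Since $i\notin A(y)$, we have $Y_y=p^{-1}(V)$ for a subvariety $V$ with rational singularities. The relative tangent bundle of $p$ is $\caO(\alpha_i)$, so $\omega_{Y_y}=p^*\omega_V\otimes\caO(-\alpha_i)$. Theorem \ref{thm-DV} now gives
\begin{equation}\label{eq-section}
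H^0(V,\omega_V\otimes\caL)=F_0\pi(y,\Lambda')\neq0.
\end{equation}

Suppose that $y=s_i*x$. Then $Y_x\to V$ is birational, so $p_*\omega_{Y_x}=\omega_V$. Thus \eqref{eq-section} contradicts Lemma \ref{lemma-parity} with $k=0$. This proves (b).

Suppose that $x=s_j*y$, and put $d=\dim Y_x$. Then $Y_y$ is a divisor in $Y_x$, and $\dim V=d-2$. The birational map $Y_x\to p(Y_x)$ has fibers of dimension at most one, so it is semismall. Its fibers over $V$ are projective lines. Having rational singularities, $Y_x$ is a rational homology manifold off a subset of codimension three, and this subset misses the general fiber over $V$. Generically on $V$ we have $R^2p_*\bbQ_{Y_x}=\bbQ(-1)$. So by Saito's decomposition theorem \cite{Sa88}, the filtered direct image of $M_x$ has the Tate twist ${\rm IC}_V(-1)$ as a direct summand. In our indexing, this summand has $F_0=0$ and $F_1=\omega_V$.

The $k$-th step of the filtered direct image is $Rp_*C_k$, where
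$$
C_k=[\,F_{k-1}M_x\otimes\caO(\alpha_i)\longrightarrow F_kM_x\,]
$$
is the relative de Rham complex, placed in degrees $-1$ and $0$. There is an exact sequence
$$
H^0(F_1M_x\otimes p^*\caL)\longrightarrow\mathbb H^0(C_1\otimes p^*\caL)\longrightarrow H^1(\omega_{Y_x}\otimes\caO(\Lambda'+\rho)).
$$
The last group is zero by Grauert--Riemenschneider vanishing, because $\caO(\Lambda'+\rho)$ is ample. The middle group has \eqref{eq-section} as a direct summand, and the image of $\mathbb H^0(C_0\otimes p^*\caL)$ has no component in that summand. Hence some section $m$ of $F_1M_x\otimes p^*\caL$ is not a section of $F_0M_x\otimes p^*\caL$.

By Lemma \ref{lemma-parity}, $m$ lies in $F_0$ generically, and hence on the whole smooth locus of $Y_x$. As $Y_x$ is normal and $\omega_{Y_x}$ is reflexive, $m$ agrees there with a global section $m_0$ of $F_0M_x\otimes p^*\caL$. The simple module $M_x$ has no non-zero local section supported on the singular locus. So $m=m_0$, a contradiction. This proves (c).
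\end{proof}

\begin{lemma}\label{lemma-ascents}
Assume in addition that $H_D(\pi)\neq0$.
\begin{itemize}
\item[(a)] Some $\eta\in W\zeta$ is orthogonal to no $\alpha_i$ with $i\in A(x)$. No two members of $A(x)$ are adjacent.
\item[(b)] If $i\in A(x)$ has exactly one neighbor $j$, then $j$ is adjacent to another member of $A(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{eq-HP}, some $w\Lambda$ is regular for $\frk$. So every root orthogonal to $\Lambda$ has odd pairing with $\eta=w^{-1}\zeta$. This cannot hold for three roots $\alpha_i$, $\alpha_j$, $\alpha_i+\alpha_j$. Now use Proposition \ref{prop-test}(a).

(b) We use a geometric form of Vogan's operator $T_{\alpha\beta}$ \cite{V79}. Let $X_{ij}$ be the partial flag variety attached to $\{\alpha_i,\alpha_j\}$. Then $X_j$ and $X_i$ are dual $\bbP^2$-bundles over $X_{ij}$. Since $j\notin A(x)$ and $i\in A(x)$, the variety $Y_x$ is the preimage of a subvariety of $X_j$ whose general non-empty fiber over $X_{ij}$ is a finite set or a curve. This fiber has degree one, because the maps attached to ascents are birational. So it is a point or a line.

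Projective duality in the fibers produces a $K_{\bbC}$-stable irreducible subvariety of $X_i$. Its preimage in $X$ is some $Y_y$, with $i\notin A(y)$ and $j\in A(y)$. We have $y=s_i*x$ in the case of a point, and $x=s_j*y$ in the case of a line. If $\alpha_k$ is orthogonal to $\alpha_i$ and $\alpha_j$, then both $\bbP^2$-bundles are pulled back from $X_{ijk}$. Duality commutes with this pullback, so $k\in A(y)$ if and only if $k\in A(x)$. If (b) failed, we would therefore have $A^i\subseteq A(y)$, contradicting Proposition \ref{prop-test}.
\end{proof}

\section{Dirac series of $E_{7(-25)}$}\label{sec-EVII}

\subsection{FS-scattered representations}

\begin{proof}[Proof of Theorem \ref{thm-main}(a)]
By Lemma \ref{lemma-constant} and Proposition \ref{prop-test}(a), only the list remains to be checked. Put $A=A(x)$, and take $\eta$ as in Lemma \ref{lemma-ascents}(a). Then $\#A/2\leq\|\eta\|^2=3/2$. Equality means that $\sum_{i\in A}\pm\alpha_i=2\eta\in2P$, which forces $A=\{2,5,7\}$. By Lemma \ref{lemma-ascents}(b),
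$$
1\in A\Rightarrow4\in A,\qquad 2\in A\Rightarrow A\cap\{3,5\}\neq\emptyset,\qquad 7\in A\Rightarrow5\in A.
$$
The sets of pairwise non-adjacent nodes meeting these conditions are the thirteen listed.
\end{proof}

Recall from \cite{SV} that a $K$-type is \emph{u-small} if its highest weight lies in the polytope $\sum_{\beta\in\Delta(\frp^+)}[-1,1]\beta$. The support function of this polytope is $2h$, where
$$
h(\xi)=\frac12\sum_{\beta\in\Delta(\frp^+)}|(\beta,\xi)|.
$$

\begin{proof}[Proof of Theorem \ref{thm-main}(b)]
Let $\mu$ be a spin lowest $K$-type. Then $\mu=\gamma+\sigma$, where $\sigma$ is a weight of $S_G$ and $\gamma$ satisfies \eqref{eq-HP}. By (a), both $\Lambda$ and $\rho-\Lambda$ are dominant, so $W\Lambda$ lies in the convex hull of $W\rho$. Thus for every $\frk$-dominant $\xi$,
$$
(\gamma+\rho_c,\xi)\leq\max_{w\in W}(w\rho,\xi)=(\rho_c,\xi)+h(\xi).
$$
Since $(\sigma,\xi)\leq h(\xi)$, we get $(\mu,\xi)\leq2h(\xi)$. This extends to all $\xi$, because $\mu$ is $\frk$-dominant and $h$ is invariant under the Weyl group of $\frk$.
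\end{proof}

\subsection{Counting the strings}
Let $f(G)$ be the number of FS-scattered representations of $G$. Put
\begin{gather*}
a_n=f(SU(2,n)),\qquad c=f(SU(3,3)),\qquad e=f(E_{6(-14)}),\\
d_n=f(Spin(2,2n-2)),\qquad d_n^*=f(Spin^*(2n)).
\end{gather*}
By \cite[Theorem 1.2]{DDH}, $e=31$. The following is proved in Section \ref{sec-classical}.

\begin{prop}\label{prop-classical}
We have $f(SU(1,n))=1$, and
\begin{gather*}
a_2\leq4,\quad a_3\leq7,\quad a_4\leq11,\quad a_5\leq16,\quad c\leq18,\\
d_4\leq5,\quad d_5\leq6,\quad d_6\leq7,\quad d_5^*\leq15,\quad d_6^*\leq36.
\end{gather*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-main}(c)]
A representation counted by $N(S)$ is cohomologically induced, in the good range, from a fully supported module $Z$ of a $\theta$-stable Levi subgroup of type $S$. In the good range, unitarity of the induced module implies that of $Z$ \cite{V84}. Likewise, non-vanishing of its Dirac cohomology implies $H_D(Z)\neq0$ \cite[Theorem B]{DH}.

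So each simple factor of the Levi subgroup is non-compact, and on the derived group $Z$ is a tensor product of FS-scattered representations. These determine $Z$, because the coordinates of $\Lambda$ off $S$ are prescribed. Hence
\begin{equation}\label{eq-count}
N(S)\leq\sum_{L}\ \prod_{L'}f(L').
\end{equation}
Here $L$ runs over the Levi subgroups attached to the $W_S$-orbits on $W\zeta$, and $L'$ runs over the simple factors of $L$, with $f(L')=0$ for compact $L'$.

Table \ref{table-count} evaluates \eqref{eq-count} by the branching rules of Section \ref{sec-structure}. A set $S$ with three or more components contributes only if $S=\{2,5,7\}$. Indeed, each non-compact factor contributes at least $1/2$ to $\|\eta\|^2=3/2$, with equality only for $A_1$, and we conclude as in the proof of (a). For $\#S=0,1,\dots,6$, the table gives the bounds
$$
56,\quad84,\quad102,\quad133,\quad164,\quad181,\quad156.
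$$
Their sum is $876$.
\end{proof}

\begin{table}[H]
\centering\small
\caption{The right side of \eqref{eq-count}. A double prime marks the sets of the given type that contain $\{2,5,7\}$.}
\begin{tabular}{lccc|lccc}
Type & Sets & Formula & Bound & Type & Sets & Formula & Bound\\
\hline
$\emptyset$ & 1 & $56$ & 56 & $D_5$ & 2 & $2d_5+2d_5^*$ & 42\\
$A_1$ & 7 & $12$ & 12 & $A_5'$ & 2 & $4+2a_4$ & 26\\
$A_2$ & 6 & $12$ & 12 & $A_5''$ & 1 & $6+c$ & 24\\
$A_1A_1$ & 15 & $2$ & 2 & $D_4A_1$ & 1 & $d_4$ & 5\\
$A_3$ & 6 & $8+2a_2$ & 16 & $A_4A_1$ & 5 & $2$ & 2\\
$A_2A_1$ & 18 & $2$ & 2 & $A_3A_2$ & 3 & $2$ & 2\\
$(A_1A_1A_1)''$ & 1 & $1$ & 1 & $E_6$ & 1 & $2e$ & 62\\
$A_4$ & 5 & $6+2a_3$ & 20 & $D_6$ & 1 & $2d_6+d_6^*$ & 50\\
$D_4$ & 1 & $6d_4$ & 30 & $A_6$ & 1 & $2+2a_5$ & 34\\
$(A_3A_1)'$ & 9 & $2$ & 2 & $D_5A_1$ & 1 & $d_5$ & 6\\
$(A_3A_1)''$ & 2 & $a_2$ & 4 & $A_5A_1$ & 1 & $2$ & 2\\
$A_2A_2$ & 4 & $2$ & 2 & $A_4A_2$ & 1 & $2$ & 2
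\end{tabular}
\label{table-count}
\end{table}

\begin{rmk}
Apart from type $A_4A_2$, our bounds coincide with all the partial counts in \cite[Section 5.2]{DD}: the six totals for $\#S\leq5$, and the other six values for $\#S=6$. If those computed values are accepted, the number of strings is exactly $876$. As a further check, \eqref{eq-count} applied to $E_{6(-14)}$ gives $27+36+40+50+60+57=270$, which is the number of strings found in \cite{DDH}.
\end{rmk}

\section{The classical Levi factors}\label{sec-classical}

This section proves Proposition \ref{prop-classical}. By Lemma \ref{lemma-constant} and Proposition \ref{prop-test}(a), a fully supported orbit $x$ carries a single candidate
$$
\pi_x=\pi\Big(x,\ \rho-\sum_{i\in A(x)}\zeta_i\Big).
$$
So it is enough to discard orbits. We use the standard coordinates, with $\alpha_k=e_k-e_{k+1}$ for $k<n$, and $\alpha_n=e_{n-1}+e_n$ in type $D_n$.

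\subsection{Words}\label{sec-words}
For $SU(p,q)$ with $p+q=n$, and for $Spin^*(2n)$, we write $(R,\eta)$ as a word of length $n$. These words are a variant of the clans of Matsuki and Oshima. A root $e_k-e_l\in R$ is recorded by a pair of equal small letters at the places $k$ and $l$. A root $e_k+e_l\in R$ is recorded by a pair of equal capitals. Every other place carries the sign of the corresponding coordinate of $\eta$.

Put $v(k)=k$ if the place $k$ holds a sign. If it holds a letter whose mate is at $l$, put $v(k)=l$ for a small letter and $v(k)=2n+1-l$ for a capital. For $k<n$, the rules of Section \ref{sec-pre} become the following.
\begin{itemize}
\item[$\bullet$] We have $k\in A(x)$ if and only if $v(k)<v(k+1)$ and the symbols at $k$ and $k+1$ differ.
\item[$\bullet$] In that case $s_k*x$ is obtained by swapping the two symbols, unless they are opposite signs, which are replaced by a new pair of small letters.
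\end{itemize}
In type $D_n$, the diagram automorphism $\iota$ reverses the last symbol if it is a sign, and otherwise changes the case of the last letter and its mate. We have $n\in A(x)$ if and only if $n-1\in A(\iota x)$, and then $s_n*x=\iota(s_{n-1}*\iota x)$.

The words describe the orbits for both half-spin choices of $\zeta$, and $\iota$ interchanges these choices. So we count words modulo $\iota$. By Lemma \ref{lemma-ascents}(a), we need not consider words with both $n-1$ and $n$ as ascents. We may thus assume that $n-1\notin A(x)$.

\subsection{Some further non-unitary modules}
A few orbits pass the tests of Section \ref{sec-FPP} and are discarded by means of their lowest $K$-types. We recall the recipe from \cite{V81}. Move $\frac12(\Lambda+\theta_x\Lambda)$ to a $\frk$-dominant weight $\lambda$ by an element of $W$ that takes $\eta$ to $\zeta$. Let $\frl+\fru$ be the parabolic subalgebra defined by $\lambda$. Then the lowest $K$-types of $\pi_x$ are
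\begin{equation}\label{eq-LKT}
\lambda+\rho(\fru\cap\frp)-\rho(\fru\cap\frk)+\delta,
\end{equation}
where $\delta$ is a fine weight for $\frl$. In our cases the simple factors of $\frl$ are $\mathfrak{su}(r+1,r)$, where $\delta=0$, and $\mathfrak{su}(r,r)$, where $\delta$ is zero or takes both values $\pm\frac12(1^r;(-1)^r)$. The congruence in Lemma \ref{lemma-constant} decides between these. Exponents on coordinates denote repetition.

\begin{lemma}\label{lemma-scalar}
Let $\pi$ be irreducible and unitary, with real infinitesimal character $\Lambda$ and a $K$-type $\pm t\zeta$, where $t\geq0$. Then $\|\Lambda\|\leq\|\rho-t\zeta\|$. If equality holds, then $t\in\{0\}\cup[n-2,\infty)$ for $Spin(2,2n-2)$, and $t\in\{0,2\}\cup[4,\infty)$ for $Spin^*(12)$.
\end{lemma}
\begin{proof}
By duality, we may take a unit vector $u$ in the $K$-type $t\zeta$. With normalized root vectors, the Casimir element gives
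$$
\|\Lambda\|^2=\|\rho-t\zeta\|^2-2\sum_{\beta\in\Delta(\frp^+)}\|E_{-\beta}u\|^2.
$$
If equality holds, then $\pi$ is a scalar lowest weight module. The stated sets are the Wallach sets, which give the unitary modules of this kind \cite{EHW}.
\end{proof}

\begin{lemma}\label{lemma-SO12}
For $Spin^*(12)$, the module $\pi_x$ is not unitary if $x$ is one of \w{AA++BB}, \w{AA+a+a}, \w{AAaBBa}, \w{AABCBC}, \w{ABBACC}, or is obtained from one of them by reversing all signs.
\end{lemma}
\begin{proof}
We use coordinates in which $\zeta=((\frac12)^6)$. Reversing the signs only dualizes the $K$-types below. Formula \eqref{eq-LKT} gives
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
$x$ & $\Lambda$ & $\|\Lambda\|^2$ & $2\lambda$ & Lowest $K$-types\\
\hline
\w{AA++BB} & $(4,3,2,1,1,0)$ & $31$ & $(4,2,1,1,-1,-1)$ & $4\zeta$\\
\w{AA+a+a} & $\frac12(7,5,3,3,1,-1)$ & $47/2$ & $(3,1,1,1,-1,-1)$ & $3\zeta$\\
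\w{AAaBBa} & $\frac12(7,5,3,3,1,-1)$ & $47/2$ & $(1^3,(-1)^3)$ & $\zeta,\ -\zeta$\\
\w{AABCBC} & $(4,3,2,1,1,0)$ & $31$ & $(1^3,(-1)^3)$ & $0$\\
\w{ABBACC} & $(3,3,2,2,1,0)$ & $27$ & $(1^3,(-1)^3)$ & $0$
\end{tabular}
\end{center}
Since $\|\rho-4\zeta\|^2=19$ and $\|\rho-3\zeta\|^2=47/2$, Lemma \ref{lemma-scalar} excludes the first two rows.

In the third row, $z$ acts by opposite scalars on the two lowest $K$-types. The $c$-invariant form has the same sign on all lowest $K$-types, and the invariant Hermitian form is its twist by $z$ \cite{ALTV}. So the latter form is indefinite.

In the last two rows, $\pi_x$ is spherical and infinite-dimensional. Hence a highest weight vector of $\frp^+$ or of $\frp^-$ acts injectively \cite[Lemma 3.4]{V80}. Up to duality, $\pi_x$ then contains the $K$-type $(3,3,0^4)$. The self-dual module $S_G$ has a component with highest weight $(5,4,0,-1,-2,-3)-\rho_c=\frac12(5,5,(-1)^4)$. So $\gamma=((\frac12)^6)$ occurs in $\pi_x\otimes S_G$. As $\|\gamma+\rho_c\|^2=19$, this violates \eqref{eq-Dirac}.
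\end{proof}

\begin{lemma}\label{lemma-SU52}
For $SU(5,2)$ and $x=\w{a+b+a+b}$, the module $\pi_x$ is not unitary.
\end{lemma}
\begin{proof}
Suppose that it is. Regard $\pi_x$ as a $U(5,2)$-module with $\Lambda=(2,1,1,0,-1,-1,-2)$. It is self-dual, since the word is symmetric. By \eqref{eq-LKT}, its lowest $K$-type is $(0^5;1,-1)$. This $K$-type has multiplicity one, and the trivial $K$-type does not occur. Let $u$ be a highest weight vector of it with $\|u\|=1$.

For $a,b\in\{6,7\}$, the operators $T_{ab}=\sum_{i\leq5}E_{ai}E_{ib}$ act on the $U(5)$-invariant vectors, and $T_{ab}^*=T_{ba}$. Put $t_a=\langle T_{aa}u,u\rangle$. The Casimir element gives
$$
4+2(t_6+t_7)=\|\Lambda\|^2-\|\rho\|^2=-16.
$$
The automorphism $E_{kl}\mapsto-E_{lk}$, followed by the interchange of the indices $6$ and $7$, preserves $\pi_x$ and the line through $u$. This gives $t_6=t_7+5$. Thus $t_6=-5/2$ and $t_7=-15/2$. On the $U(5)$-invariant vectors, the commutation relations yield
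$$
[T_{76},T_{67}]=T_{77}(5-E_{66})-T_{66}(5-E_{77}).
$$
Therefore $\|T_{67}u\|^2-\|T_{76}u\|^2=4t_7-6t_6=-15$.

The traceless part of $(T_{ab})$ has spin $1$ under $SU(2)$, and so does $u$. Their product has no component of spin $0$. On the component of spin $1$, the traceless part of $(T_{ab})$ acts as $\frac12(t_6-t_7)=\frac52$ times that of $(E_{ab})$. Hence $T_{76}u=\frac52E_{76}u+u'$ with $u'$ of spin $2$. The Clebsch--Gordan coefficients give $\|u'\|^2=\frac16\|T_{67}u\|^2$. Since $\|E_{76}u\|^2=2$, we obtain $\frac56\|T_{67}u\|^2=\frac{25}2-15<0$, which is absurd.
\end{proof}

\subsection{Proof of Proposition \ref{prop-classical}}
For $SU(1,n)$, the only fully supported orbit is the open one, and $\pi_x$ is the trivial representation.

For $SU(n,2)$ with $2\leq n\leq5$, the fully supported words are of three kinds.
\begin{itemize}
\item[$\bullet$] The words $\w{a+}^k\w{-+}^l\w{a}$ with $k+l=n-1$. They have two adjacent ascents unless $kl=0$. This leaves $2$ words.
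\item[$\bullet$] The words $\w{a+}^k\w{b+}^l\w{b+}^m\w{a}$ with $k+l+m=n-2$. There are $\binom n2$ of them.
\item[$\bullet$] The words $\w{a+}^k\w{b+}^l\w{a+}^m\w{b}$ with $k+l+m=n-2$. Their ascents are $k+1$ and $k+l+3$. For $l\geq1$, they are excluded by Lemma \ref{lemma-ascents}(b) if $km=0$, and by Lemma \ref{lemma-SU52} otherwise. This leaves $n-1$ words.
\end{itemize}
Hence $a_n\leq\binom{n+1}2+1$.

For $Spin(2,2n-2)$, there are $n-1$ fully supported orbits with $R=\{e_1\pm e_j\}$, where $2\leq j\leq n$. The others have $R=\{e_1+e_j\}$ and $\eta=\pm e_1$, where $2\leq j\leq n-1$, and for these $A(x)=\{j-1\}$. Lemma \ref{lemma-ascents}(b) excludes $j=2$. For $3\leq j\leq n-2$, formula \eqref{eq-LKT} gives the lowest $K$-type $\pm(j-1)\zeta$, and $\Lambda$ is conjugate to $\rho-(j-1)\zeta$. So Lemma \ref{lemma-scalar} excludes these orbits. Hence $d_n\leq n+1$.

For $SU(3,3)$, $Spin^*(10)$ and $Spin^*(12)$, Section \ref{sec-appendix} lists the fully supported words whose ascent sets survive Lemma \ref{lemma-ascents}. Proposition \ref{prop-test} leaves $18$, $15$ and $43$ orbits respectively. Lemma \ref{lemma-SO12} removes $7$ of the last $43$. \hfill\qed

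\section{Appendix}\label{sec-appendix}

The tables are obtained as follows. Fix the ascent set $A$, and cut the word after each place $k<n$ that lies in $A$. Within each block, $v$ decreases except at repeated symbols. So the word is determined by the signs in each block, which are all equal, together with the numbers of small and capital pairs inside each block and between any two blocks. We run through these data and keep the fully supported words whose ascent set is exactly $A$.

For example, take $Spin^*(12)$ and $A=\{4\}$. Suppose that the first block has $r$ capital pairs, $s$ small pairs, $t$ signs, and $q\leq2$ letters with mates in the second block. Then $2r+2s+t+q=4$. Full support requires $r+q\geq1$, and $r=2$ gives the open orbit. Eight solutions remain, and they are the eight words in that row.

A word containing \w{+} stands for two orbits, the second having all signs reversed. A final \w{*} is a sign that is immaterial modulo $\iota$. The label (b$i$) means that Proposition \ref{prop-test}(b) is violated at the node $i$. The label (c$i$) means that Proposition \ref{prop-test}(c) is violated at $i$; here $y$ is obtained from $x$ by swapping the symbols at $j$ and $j+1$, for a neighbor $j$ of $i$. A dagger marks the words treated in Lemma \ref{lemma-SO12}.

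\begin{table}[H]
\centering\small
\caption{$SU(3,3)$}
\begin{tabular}{l|l|c|l}
$A(x)$ & Retained & Orbits & Excluded\\
\hline
$\emptyset$ & \w{abccba} & 1 &\\
$\{2\}$ & \w{a+b-ba} & 2 &\\
$\{3\}$ & \w{ab+-ba} & 2 & \w{a++\m\m a} (b3), \w{abbcca} (b3)\\
$\{4\}$ & \w{ab+b-a} & 2 &\\
$\{1,3\}$ & \w{abaccb} & 1 &\\
$\{3,5\}$ & \w{abbcac} & 1 &\\
$\{2,4\}$ & \w{a+\m\m+a}, \w{a+bb-a}, \w{a+ba-b}, \w{abcbca} & 7 &\\
$\{1,3,5\}$ & \w{ab+-ab} & 2 & \w{abacbc} (c1)
\end{tabular}
\end{table}

\begin{table}[H]
\centering\small
\caption{$Spin^*(10)$}
\begin{tabular}{l|l|c|l}
$A(x)$ & Retained & Orbits & Excluded\\
\hline
$\emptyset$ & \w{AABB*} & 1 &\\
$\{2\}$ & \w{A+ABB} & 2 & \w{ABAB*} (c2)\\
$\{3\}$ & \w{A++A*}, \w{AA+BB}, \w{AB+AB} & 6 & \w{AaaA*} (b3)\\
$\{1,3\}$ & \w{aAaA*}, \w{ABBA*} & 2 &\\
$\{2,5\}$ & \w{A+A++}, \w{AaA+a} & 4 & \w{A+A\m\m} (c5), \w{a+AAa} (b5)
\end{tabular}
\end{table}

\begin{table}[H]
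\centering\small
\caption{$Spin^*(12)$}
\begin{tabular}{l|l|c|l}
$A(x)$ & Retained & Orbits & Excluded\\
\hline
$\emptyset$ & \w{AABBCC} & 1 &\\
\hline
$\{2\}$ & \w{A+ABB*} & 2 & \w{ABABCC} (c2)\\
\hline
$\{3\}$ & \w{AA+BB*} & 2 & \w{ABCABC} (b3), \w{AB+AB*} (b3),\\
 & & & \w{A++ABB} (b3), \w{AaaABB} (b3)\\
\hline
$\{4\}$ & \w{AAB+B*}, \w{AB++AB}, \w{ABaaAB}, & 10 & \w{AAaaBB} (b4), \w{Aa+aA*} (b4)\\
 & \w{A+++A*}, \w{AABCBC}$^\dagger$, \w{AA++BB}$^\dagger$ & &\\
\hline
$\{1,3\}$ & \w{aAaABB}, \w{ABBACC}$^\dagger$ & 2 &\\
\hline
$\{2,4\}$ & \w{ABACBC}, \w{ABA+B*}, \w{AaAaBB}, & 16 & \w{ABCCAB} (b2), \w{A+BBA*} (b2),\\
 & \w{A+A+BB}, \w{A+A-BB}, \w{A+\m\m A*}, & & \w{AaBaAB} (b4), \w{A+aaA*} (b4)\\
 & \w{A+B+AB}, \w{A+B-AB}, \w{a+AaA*} & &\\
\hline
$\{3,6\}$ & \w{A++A++}, \w{Aa+A+a}, \w{AabAba}, & 8 & \w{AA+\m\m\m} (b6), \w{abbAAa} (b6),\\
 & \w{AA+a+a}$^\dagger$, \w{AAaBBa}$^\dagger$ & & \w{a++AAa} (b6), \w{AA+a-a} (c6),\\
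 & & & \w{AaaA++} (c6), \w{A++A\m\m} (c6),\\
 & & & \w{Aa+A-a} (c6)\\
\hline
$\{1,3,6\}$ & \w{ABBA++} & 2 & \w{aA+A+a} (b6), \w{aA+A-a} (b6),\\
 & & & \w{aAbAba} (b6), \w{aABABa} (b6),\\
 & & & \w{abaAAb} (c1), \w{aAaA++} (c6)
\end{tabular}
\end{table}

\end{document}
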